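# Gaussian speckle for rough interfaces: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the speckle reflected and transmitted by a mixing random interface whose correlation length is small compared with the beam width. The central limit theorem stated for this problem by Gomez and Sølna does not hold as printed: their mollified field tends to zero for every realization of the interface. We give a short proof of a corrected theorem under the same mixing assumption, with no mixing rate. The speckle at a fixed receiver converges to a stationary Gaussian field. When the mollifier is replaced by sampling on a receiver array, we recover their Gaussian random distribution away from the specular direction, including its independence at the scale of the beam width. The proof needs no computation of higher moments.

## Introduction

A pulse that meets a rough surface is partly scattered into a fluctuating pattern called speckle. In optics and radar this pattern is usually modeled as Gaussian, because many weakly dependent parts of the surface contribute to each observation [8]. Gaussian limits have been proved for propagation through a random bulk [1]. For an interface in the paraxial regime, such a limit is the main theorem of Gomez and Sølna [7, Theorems 7.1 and 8.1]. Their argument computes moments of all orders by pairing frequencies in oscillatory integrals.

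Our objective is a simpler proof of this result. The printed statement cannot be proved, because it is false (Proposition 3.1). The defect lies in the way the field is regularized. We change the regularization and keep the model, the mixing assumption and the topology of convergence.

The argument writes the tested field as a single integral $\int F(x,V(x))\,dx$ over the interface. Central limit theorems of this type without a mixing rate go back to Bradley [3]. The closest general results are those of Peligrad [10] and Bradley and Tone [5]; the latter uses a Rosenthal inequality and induction on the dimension. We prove what we need directly. The blocking is Bernstein's, and the variance estimate by random subsets is Bradley's [3], as is the continuity of the spectral density in the lattice case. We then replace a random half of the blocks by an independent copy, a step we have not seen used for this purpose. It gives a functional equation for the characteristic function, which we solve by the usual contraction in a Fourier metric (see [6]).

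Section 1 summarizes the results and Section 2 describes the model. Section 3 contains the disproof and the corrected theorems, which are proved in Sections 4 and 5. Appendix A proves the mixing lemma.

## 1. Summary of results

Let $\eta\ll1$ be the ratio of the correlation length to the beam width. The following statements hold both in reflection and in transmission.

* The mollified field of [7] is $O(\eta)$ against every test function, deterministically (Proposition 3.1).
* At a fixed receiver and time, the speckle comes from a thin strip around one line of the interface. After normalization it is asymptotically Gaussian, and distinct lines give independent fields (Theorem 3.1).
* Sampled on a slowly refined array, the speckle converges in $\mathcal S'$ to a Gaussian white noise in frequency and scattering direction. Its intensity is governed by the scattering distribution of [7] (Theorem 3.2).

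As in the proof in [7, Section 10], the object studied is the leading-order wavefield, given by (2.1) below. We make no claim about its distance from the solution of the full wave equation.

## 2. The physical model

**Scaling.** The wavelength and the height of the interface fluctuations are of order $\varepsilon$. The beam width is $\sqrt\varepsilon$ and the correlation length is $\varepsilon^\gamma$, with $1/2<\gamma\le1$. We put
$$\eta=\varepsilon^{\gamma-1/2},\qquad X=\mathbb R\times\mathbb R^2,\qquad \hat f(\omega,p)=\iint e^{i\omega(s-p\cdot y)}f(s,y)\,ds\,dy .$$
The inverse transform carries the measure $(2\pi)^{-3}\omega^2d\omega\,dp$.

The wave speeds are $c_1<c_0$ and the incident lateral slowness is $k_0$, with $c_0|k_0|<1$. Set
$$\beta_j=(c_j^{-2}-|k_0|^2)^{1/2},\qquad A_j=(c_j\beta_j)^{-3}(I-c_j^2\,k_0^\perp\otimes k_0^\perp).$$
The interface lies near depth $z_{int}$, and the transmitted wave is recorded at depth $z_{tr}$. Reflection and transmission differ only through two nonzero numbers $\kappa,\tau$ and a positive definite matrix $D$:

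| | $\kappa$ | $\tau$ | $D$ |
|---|---|---|---|
| reflection | $(\beta_0-\beta_1)/(2(\beta_0+\beta_1))$ | $2\beta_0$ | $z_{int}c_0A_0$ |
| transmission | $\beta_0/(\beta_0+\beta_1)$ | $\beta_0-\beta_1$ | $(z_{tr}-z_{int})c_1A_1$ |

In the notation of [7], $\kappa$ is $\mathcal R/2$ and $\mathcal T\sqrt{\beta_0/\beta_1}/2$ respectively. We write $y_p=Dp$, $s_p=p^TDp/2$ and $Q(y)=y^TD^{-1}y/2$.

**The source.** The profile $\Psi\neq0$ is real. As in [7], $\hat\Psi$ has compact support, with $\omega$ in a compact set $\Omega\not\ni0$; we take it smooth. The beam incident on the interface is the Schwartz function
$$B(\omega,u)=\frac{\omega^2}{(2\pi)^2}\int e^{i\omega q\cdot u}e^{-i\omega z_{int}c_0q^TA_0q/2}\,\hat\Psi(\omega,q)\,dq .$$
It satisfies $\overline{B(\omega,u)}=B(-\omega,u)$. By Plancherel's formula,
$$\int|B(\omega,u)|^2du=\frac{\omega^2}{(2\pi)^2}\int|\hat\Psi(\omega,q)|^2dq=:|\hat\Psi|_2^2(\omega).$$

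**The reflected and transmitted waves.** Let $(t_{obs},x_{obs})$ be the specular arrival point, and let $V$ be the interface elevation, with origin at the center of the illuminated spot. At position $x_{obs}+\sqrt\varepsilon\,Y$ and time $t_{obs}+\sqrt\varepsilon\,k_0\cdot Y+\varepsilon T$, the leading-order wave of [7, Section 4] is
$$U^\varepsilon(T,Y)=\frac{\kappa}{(2\pi)^3}\iint e^{-i\omega(T-q\cdot Y+q^TDq/2)}\Big(\int e^{-i\omega q\cdot u}e^{i\omega\tau V(u/\eta)}B(\omega,u)\,du\Big)\omega^2d\omega\,dq. \tag{2.1}$$
We take this inverse Fourier transform in $L^2$ as the definition of the model. The Fresnel integral in $q$ turns it into the absolutely convergent integral
$$U^\varepsilon(T,Y)=\frac{\kappa}{(2\pi)^2i\sqrt{\det D}}\iint e^{-i\omega(T-Q(Y-u)-\tau V(u/\eta))}\,\omega B(\omega,u)\,du\,d\omega. \tag{2.2}$$
The speckle profile of [7] is
$$S^\varepsilon(\bar s,\bar y,y,\tilde s,\tilde y)=\eta^{-2}\,U^\varepsilon\big(\bar s/\eta^2+\tilde s,\ \bar y/\eta+y+\eta\tilde y\big), \tag{2.3}$$
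and $\hat S^\varepsilon(\bar s,\bar y,y,\omega,p)$ is its transform in $(\tilde s,\tilde y)$.

**Random fluctuations.** The field $V$ is real, continuous and stationary on $\mathbb R^2$. Let $\rho(r)$ be the supremum of $|\mathrm{Corr}(f,g)|$ over real square-integrable $f,g$ that depend on the values of $V$ on two sets at distance at least $r$. We assume that
$$\rho(r)\to0\qquad\text{as } r\to\infty .$$
This is the assumption of [7]; by [4] it is equivalent to the $\alpha$-mixing form also given there.

Call a real function $F(x,v)$ on $\mathbb R^2\times\mathbb R$ *admissible* if it is measurable, bounded, and dominated by an integrable function of $x$. Set
$$I(F)=\int F(x,V(x))\,dx,\qquad \|F\|^2=\int\mathbb E\,F(x,V(0))^2dx .$$
With the cutoff $\Lambda_r(h)=\prod_{i=1,2}(1-1/r-|h_i|/r^2)_+$, define the truncated variance
$$\mathrm{Var}_r(F)=\iint\Lambda_r(x-x')\,\mathrm{Cov}\big(F(x,V(x)),F(x',V(x'))\big)\,dx\,dx'.$$
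For complex variables, $\mathrm{Cov}(f,g)=\mathbb Ef\bar g-\mathbb Ef\,\mathbb E\bar g$.

**Lemma 2.1.** *There are constants $C_0,r_0$ and a function $\delta(r)\to0$ such that the following hold.*

1. *For admissible $F$ and $r\ge r_0$,*
$$\mathrm{Var}\,I(F)\le C_0\|F\|^2,\qquad |\mathrm{Var}\,I(F)-\mathrm{Var}_r(F)|\le\delta(r)\|F\|^2 .$$
2. *Let $F_\eta$ be admissible, with $\|F_\eta\|$ bounded and $\sup|F_\eta|\to0$. If $\mathbb EI(F_\eta)\to0$ and $\mathrm{Var}\,I(F_\eta)\to\varsigma^2$, then $I(F_\eta)$ converges in law to $\mathcal N(0,\varsigma^2)$.*
3. *As $r\to\infty$, the functions*
$$\mathcal A_r(\omega,p)=\int\Lambda_r(h)\,\mathrm{Cov}\big(e^{i\omega\tau V(h)},e^{i\omega\tau V(0)}\big)e^{-i\omega p\cdot h}dh$$
*converge uniformly to a bounded, continuous, nonnegative function $\mathcal A(\omega,p)$.*

The proof is in Appendix A. The scattering distribution of [7] is the Fourier transform of $h\mapsto\mathbb Ee^{i\omega\tau(V(h)-V(0))}$. Since $\Lambda_r\to1$ boundedly, it equals
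$$\mathcal A_{tot}(\omega,dp)=\mathcal A(\omega,p)\,dp+(2\pi/\omega)^2\,|\mathbb Ee^{i\omega\tau V(0)}|^2\,\delta_0(dp),$$
and its total mass is $(2\pi/\omega)^2$. The atom comes from the mean field, that is, from the deterministic specular wave.

## 3. Incoherent wave fluctuations

### 3.1 The mollified speckle field

Let $\varphi$ be a symmetric mollifier on $X$ with $\varphi^{1/2}$ bounded and integrable. Theorems 7.1 and 8.1 of [7] concern the field
$$\hat{\mathcal S}^\varepsilon_y(\bar s,\bar y,\omega,p)=\eta^{-3}\varphi^{1/2}\Big(2\frac{\bar s-s_p}{\eta^2},2\frac{\bar y-y_p}{\eta^2}\Big)\hat S^\varepsilon(\bar s,\bar y,y,\omega,p). \tag{3.1}$$
They assert that it converges in law in $\mathcal S'(X\times X,\mathbb C)$ to a centered Gaussian field whose variance on a test function $\phi$ is
$$(2\pi)^3\kappa^2\iint\hat\varphi(\omega,p)\,|\hat\Psi|_2^2(\omega)\,|\phi(s_p,y_p,\omega,p)|^2\,\mathcal A_{tot}(\omega,dp)\,d\omega. \tag{3.2}$$

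This form is not identically zero. For a Gaussian mollifier it is positive whenever $\phi>0$. For a compactly supported mollifier, $\hat\varphi$ is analytic and so vanishes only on a null set, while $\mathcal A(\omega,\cdot)\not\equiv0$ because $V(0)$ has a density in [7]. The assertion is therefore contradicted by the next result.

**Proposition 3.1.** *For every $\phi\in\mathcal S(X\times X,\mathbb C)$ there is a constant $C$ such that, for all $\varepsilon$, all $y$ and every realization of $V$,*
$$|\langle\hat{\mathcal S}^\varepsilon_y,\phi\rangle|\le C\eta .$$

**Proof.** Substituting $q=p/\eta$ and $u=y+\eta x$ in (2.1) and (2.3) gives
$$\hat S^\varepsilon=\kappa\,\eta^{-2}e^{-i\omega(\bar s-p\cdot\bar y+s_p)/\eta^2}\int e^{-i\omega p\cdot x}e^{i\omega\tau V(y/\eta+x)}B(\omega,y+\eta x)\,dx .$$
Put $\bar s=s_p+\eta^2a$ and $\bar y=y_p+\eta^2b$, with Jacobian $\eta^6$. Since $p\cdot y_p=2s_p$, the fast phase cancels exactly and leaves $e^{-i\omega(a-p\cdot b)}$. The powers of $\eta$ combine to $\eta^{-3-2+6}=\eta$, so that
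$$\langle\hat{\mathcal S}^\varepsilon_y,\phi\rangle=\kappa\eta\int\varphi^{1/2}(2a,2b)\,e^{-i\omega a}e^{i\omega\tau V(y/\eta+x)}B(\omega,y+\eta x)\,\Phi\big(\omega(x-b)\big)\,dx\,d\omega\,da\,db,$$
where
$$\Phi(k)=\int e^{-ik\cdot p}\,\overline{\phi(s_p+\eta^2a,\,y_p+\eta^2b,\,\omega,p)}\,dp .$$
Derivatives in $p$ of this test function produce only polynomial factors in $p$, which the decay of $\phi$ in its last argument absorbs. Four integrations by parts give $|\Phi(k)|\le C(1+|k|)^{-4}$, uniformly in $a,b,\omega,\eta$. Finally, $B$ is bounded and vanishes for $\omega\notin\Omega$, so the integral multiplying $\kappa\eta$ is uniformly bounded. $\square$

Dividing by $\eta$ does not restore the assertion, since uniformly bounded variables have no nondegenerate Gaussian limit.

In [7, Section 10], the loss occurs in the case $l=n$, where integration in $\mathbf r_j$ is replaced by $\delta(\bar{\mathbf y}_j)$. The support of $\hat\Psi$ restricts $|\mathbf r_j|$ to $O(1/\eta)$. The approximate Dirac mass therefore has width $\eta$, but it is applied to a window of width $\eta^2$.

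### 3.2 Statistics at fixed receivers

For $\theta=(p,\sigma,y)\in(\mathbb R^2\setminus\{0\})\times\mathbb R\times\mathbb R^2$, define the recorded signal
$$Z^\varepsilon_\theta(\tilde s,\tilde y)=(\eta|p|\det D)^{1/2}\,S^\varepsilon(s_p+\eta|p|\sigma,\ y_p,\ y,\ \tilde s,\tilde y).$$
We associate with $\theta$ a line in the plane of the interface and the incident energy along it:
$$L_\theta=\{u:\ p\cdot(y-u)=|p|\sigma\},\qquad H_\theta(\omega)=\int_{L_\theta}|B(\omega,u)|^2d\ell(u).$$
Here $d\ell$ is arc length. As $\sigma$ varies the lines sweep the plane, so
$$\int H_\theta(\omega)\,d\sigma=|\hat\Psi|_2^2(\omega). \tag{3.3}$$

**Theorem 3.1.** *Suppose that the lines $L_{\theta_1},\dots,L_{\theta_m}$ are pairwise distinct. Then $(Z^\varepsilon_{\theta_1},\dots,Z^\varepsilon_{\theta_m})$ converges in law in $\mathcal S'(X)^m$ to independent, real, centered, stationary Gaussian fields $Z_{\theta_1},\dots,Z_{\theta_m}$, with*
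$$\mathbb E[Z_\theta(\tilde s,\tilde y)Z_\theta(0,0)]=\frac{\kappa^2}{(2\pi)^3}\int e^{-i\omega(\tilde s-p\cdot\tilde y)}\mathcal A(\omega,p)H_\theta(\omega)\,\omega^2d\omega .$$

If we undo the normalization and integrate this covariance with respect to $d\bar s=\eta|p|\,d\sigma$, then (3.3) gives the coefficient of the Dirac mass in the two-point function of [7, Proposition 7.1].

### 3.3 The speckle as a random distribution

Fix distinct points $y_1,\dots,y_n$. For each integer $N$, cut $[-N,N]^3$ into cubes of side $1/N$ and choose one point $(p_j,\sigma_j)$ in each cube. We require that $p_j\ne0$ and that all the lines $L_{(p_j,\sigma_j,y_l)}$ be distinct. Almost every choice has this property. We replace the window in (3.1) by the sampling measure
$$m^{\varepsilon,N}(\bar s,\bar y)=\sum_j\Big(\frac{\eta|p_j|\det D}{N^3}\Big)^{1/2}\delta(\bar s-s_{p_j}-\eta|p_j|\sigma_j)\,\delta(\bar y-y_{p_j}).$$

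**Theorem 3.2.** *Let $N=N(\varepsilon)\to\infty$ slowly enough.*

1. *The fields $m^{\varepsilon,N}S^\varepsilon|_{y=y_l}$, $1\le l\le n$, converge jointly in law in $\mathcal S'(X\times X)^n$ to independent copies of a real centered Gaussian field $\mathcal S$. For real $\phi$, with $\hat\phi$ its transform in $(\tilde s,\tilde y)$,*
$$\mathbb E[\mathcal S(\phi)^2]=\frac{\kappa^2}{(2\pi)^3}\iint\mathcal A(\omega,p)\,|\hat\Psi|_2^2(\omega)\,|\hat\phi(s_p,y_p,\omega,p)|^2\,\omega^2d\omega\,dp. \tag{3.4}$$
2. *The fields $m^{\varepsilon,N}\hat S^\varepsilon|_{y=y_l}$ converge jointly in law in $\mathcal S'(X\times X,\mathbb C)^n$ to independent copies of a complex centered Gaussian field $\hat{\mathcal S}$, with*
$$\mathbb E\big[\hat{\mathcal S}(\phi_1)\overline{\hat{\mathcal S}(\phi_2)}\big]=(2\pi)^3\kappa^2\iint\mathcal A(\omega,p)\,|\hat\Psi|_2^2(\omega)\,(\overline{\phi_1}\phi_2)(s_p,y_p,\omega,p)\,\frac{d\omega\,dp}{\omega^2}. \tag{3.5}$$
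*The covariance $\mathbb E[\hat{\mathcal S}(\phi_1)\hat{\mathcal S}(\phi_2)]$ is given by the same formula with $\phi_2(\cdot,\cdot,\omega,\cdot)$ replaced by $\overline{\phi_2(\cdot,\cdot,-\omega,\cdot)}$.*

This is the corrected form of Theorems 7.1 and 8.1 of [7] and their corollaries. Formula (3.4) is the covariance of [7, Corollary 7.2] without the specular atom and the mollifier factor $\hat\varphi$. Formula (3.5) also differs from (3.2) by a factor $\omega^{-2}$, which the inverse transform requires for consistency with that corollary.

The last two factors can be put back by filtering. If, for example, $\varphi$ is Gaussian, then multiplication by $|\omega|\hat\varphi^{1/2}$ on the source band is continuous on $\mathcal S'$. The filtered limit has exactly the covariance (3.2), with $\mathcal A$ in place of $\mathcal A_{tot}$. The sampling is not the source of Gaussianity, which already holds at a single receiver by Theorem 3.1.

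Both proofs use Lévy's continuity theorem in the form due to Fernique ([9]; see also [2]). Let $E$ be a nuclear Fréchet space, such as a finite power of the Schwartz space. If the characteristic functionals of a sequence of random elements of $E'$ converge pointwise to a functional continuous at $0$, then the sequence converges in law to a random element with that characteristic functional.

## 4. Proof of Theorem 3.1

**Reduction to an integral over the interface.** Fix $\theta=(p,\sigma,y)$ and a real $\psi\in\mathcal S(X)$. Put
$$\lambda(u)=|p|\sigma+p\cdot(u-y),\qquad \|\psi\|_*=\iint(1+|\tilde s|+|\tilde y|)^4|\psi|\,d\tilde s\,d\tilde y ,$$
so that $L_\theta=\{\lambda=0\}$. At the point $(T,Y)$ that defines $Z^\varepsilon_\theta(\tilde s,\tilde y)$, expanding the quadratic form gives
$$T-Q(Y-u)=\lambda(u)/\eta+\tilde s-p\cdot\tilde y-Q(y+\eta\tilde y-u).$$
Setting $u=\eta x$ in (2.2), we obtain the exact identity $\langle Z^\varepsilon_\theta,\psi\rangle=I(F_\eta)$, where
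$$F_\eta(x,v)=\sqrt{\eta|p|}\;G_\eta\big(\lambda(\eta x)/\eta-\tau v,\ \eta x\big),\qquad G_\eta(t,u)=\int e^{-i\omega t}g_\eta(\omega,u)\,d\omega,$$
$$g_\eta(\omega,u)=\frac{\kappa\,\omega B(\omega,u)}{(2\pi)^2i}\iint e^{-i\omega(\tilde s-p\cdot\tilde y)}e^{i\omega Q(y+\eta\tilde y-u)}\psi(\tilde s,\tilde y)\,d\tilde s\,d\tilde y .$$

The function $G_\eta(t,u)$ is real and jointly continuous in $(\eta,t,u)$ for $0\le\eta\le1$. Each derivative of the exponentials in $\omega$ or $u$ costs at most a factor $C(1+|\tilde s|+|\tilde y|)^2(1+|u|)^2$. Since $B$ is Schwartz, the derivatives of $g_\eta$ of order at most two are bounded by $C\|\psi\|_*(1+|u|)^{-3}\mathbf 1_\Omega(\omega)$. Two integrations by parts in $\omega$ give
$$|G_\eta(t,u)|\le C\|\psi\|_*(1+|t|)^{-2}(1+|u|)^{-3}. \tag{4.1}$$
In particular, $F_\eta$ is admissible and $\sup|F_\eta|=O(\sqrt\eta)$.

We use the coordinates
$$\eta x=u_\eta:=u+\eta t\,p/|p|^2,\qquad u\in L_\theta,\quad t\in\mathbb R .$$
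In them, $\lambda(\eta x)/\eta=t$, $\ \eta|p|\,dx=dt\,d\ell(u)$, and $|u_\eta|\ge|u|-\mathrm{dist}(0,L_\theta)$. Hence (4.1) gives
$$\sup_v\int F_\eta(x,v)^2dx\le C\|\psi\|_*^2. \tag{4.2}$$

**The mean.** By stationarity,
$$\mathbb EI(F_\eta)=|p|^{1/2}\eta^{-3/2}\iint e^{-i\omega\lambda(u)/\eta}\,\mathbb E[e^{i\omega\tau V(0)}]\,g_\eta(\omega,u)\,du\,d\omega .$$
Since $|\omega p|$ is bounded below on $\Omega$, two integrations by parts in $u$ show that this is $O(\sqrt\eta\,\|\psi\|_*)$. Together with (4.2) and Lemma 2.1(1), this also gives
$$\mathbb E\langle Z^\varepsilon_\theta,\psi\rangle^2\le C_\theta\|\psi\|_*^2. \tag{4.3}$$

**The variance.** Let primes refer to a second pair $(\theta',\psi')$, and set
$$\Gamma_\eta(h,v,v')=\int F_\eta(x+h,v)F'_\eta(x,v')\,dx .$$
This is uniformly bounded by (4.2). In the coordinates above,
$$\Gamma_\eta=\sqrt{\frac{|p'|}{|p|}}\int_{L_\theta}\!\int G_\eta(t+p\cdot h-\tau v,\ u_\eta+\eta h)\;G'_\eta\big(\lambda'(u_\eta)/\eta-\tau v',\ u_\eta\big)\,dt\,d\ell(u).$$
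Fix $h,v,v'$. By (4.1), the first factor is dominated by $C(1+|t|)^{-2}(1+|u|)^{-3}$ and the second is bounded. We may therefore pass to the limit under the integral.

If $L_{\theta'}\ne L_\theta$, then $|\lambda'(u_\eta)|/\eta\to\infty$ for all but at most one $u\in L_\theta$. Hence $\Gamma_\eta\to0$.

If $(\theta',\psi')=(\theta,\psi)$, the second factor tends to $G_0(t-\tau v',u)$. We have $|g_0|=(2\pi)^{-2}|\kappa\,\omega B\,\hat\psi(\omega,p)|$, so Plancherel's formula in $t$ gives
$$\Gamma_\eta\to\frac{\kappa^2}{(2\pi)^3}\int e^{-i\omega p\cdot h}e^{i\omega\tau(v-v')}H_\theta(\omega)\,|\hat\psi(\omega,p)|^2\omega^2d\omega .$$

Now take real test functions $\psi_1,\dots,\psi_m$. Let $F^j_\eta$ correspond to $(\theta_j,\psi_j)$, let $\Gamma^{jk}_\eta$ correspond to $(F_\eta^j,F_\eta^k)$, and put $\mathbf F_\eta=\sum_jF_\eta^j$. With $V^*$ an independent copy of $V$, stationarity gives
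$$\mathrm{Var}_r(\mathbf F_\eta)=\sum_{j,k}\int\Lambda_r(h)\,\mathbb E\big[\Gamma^{jk}_\eta(h,V(h),V(0))-\Gamma^{jk}_\eta(h,V(h),V^*(0))\big]dh .$$
The cutoff has compact support, so bounded convergence yields
$$\lim_{\eta\to0}\mathrm{Var}_r(\mathbf F_\eta)=\sum_j\frac{\kappa^2}{(2\pi)^3}\int\mathcal A_r(\omega,p_j)H_{\theta_j}(\omega)\,|\hat\psi_j(\omega,p_j)|^2\omega^2d\omega .$$
Let $r\to\infty$. By (4.2) and Lemma 2.1(1) and (3), $\mathrm{Var}\,I(\mathbf F_\eta)$ converges to the same expression with $\mathcal A$ in place of $\mathcal A_r$.

**Conclusion.** By Lemma 2.1(2), $\sum_j\langle Z^\varepsilon_{\theta_j},\psi_j\rangle=I(\mathbf F_\eta)$ converges in law to a centered Gaussian variable with this variance. The variance is continuous in $(\psi_1,\dots,\psi_m)$ and has no cross terms. Lévy's continuity theorem gives the convergence and the independence. $\square$

## 5. Proof of Theorem 3.2

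**A fixed array.** For real test functions $\phi=(\phi_1,\dots,\phi_n)$, the sum of the tested fields is
$$J^{\varepsilon,N}(\phi)=N^{-3/2}\sum_{j,l}\big\langle Z^\varepsilon_{(p_j,\sigma_j,y_l)},\ \phi_l(s_{p_j}+\eta|p_j|\sigma_j,\,y_{p_j},\cdot,\cdot)\big\rangle .$$
By (4.3), dropping the shifts $\eta|p_j|\sigma_j$ in $\phi_l$ causes an error $O(\eta)$ in $L^2$. For fixed $N$, Theorem 3.1 therefore gives
$$\mathbb Ee^{iJ^{\varepsilon,N}(\phi)}\to e^{-\Sigma_N(\phi)/2},\qquad \Sigma_N(\phi)=\sum_lN^{-3}\sum_jf_l(p_j,\sigma_j), \tag{5.1}$$
where
$$f_l(p,\sigma)=\frac{\kappa^2}{(2\pi)^3}\int\mathcal A(\omega,p)H_{(p,\sigma,y_l)}(\omega)\,|\hat\phi_l(s_p,y_p,\omega,p)|^2\omega^2d\omega .$$

**Refining the array.** Each $f_l$ is bounded and is continuous on $\{p\ne0\}$. It decays rapidly in $p$ because $\hat\phi_l$ does, and in $\sigma$ because $\mathrm{dist}(0,L_{(p,\sigma,y_l)})\ge|\sigma|-|y_l|$. Thus the Riemann sums $\Sigma_N(\phi)$ converge to $\sum_l\iint f_l\,dp\,d\sigma$. By (3.3), this is the sum over $l$ of the variances (3.4) of $\phi_l$.

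To combine the two limits, let $K_N$ be the set of $\phi$ satisfying
$$|\phi_l|+|\nabla\phi_l|\le N(1+|\tilde s|+|\tilde y|)^{-8}\qquad\text{for all } l .$$
By the Arzelà–Ascoli theorem, the sections $\phi_l(\bar s,\bar y,\cdot,\cdot)$ of its elements form a precompact set for $\|\cdot\|_*$. They are also uniformly Lipschitz in $\bar s$ for this norm. By (4.3), the convergence (5.1) is then uniform on $K_N$.

Choose $\varepsilon_N\downarrow0$ so that the error in (5.1) is at most $1/N$ on $K_N$ for $\varepsilon\le\varepsilon_N$. "Slowly enough" means that $\varepsilon\le\varepsilon_{N(\varepsilon)}$. Every $\phi$ belongs to $K_N$ for large $N$, so the characteristic functionals converge along $N(\varepsilon)$. Lévy's continuity theorem proves part 1.

**The Fourier domain.** Let $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ be real, even and equal to $1$ on $\Omega$. Define
$$\phi^\sharp(\bar s,\bar y,\tilde s,\tilde y)=\iint e^{i\omega(\tilde s-p\cdot\tilde y)}\chi(\omega)\,\overline{\phi(\bar s,\bar y,\omega,p)}\,d\omega\,dp .$$
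The map $\phi\mapsto\phi^\sharp$ is continuous on the Schwartz space, and
$$\int m^{\varepsilon,N}\hat S^\varepsilon\,\bar\phi=\int m^{\varepsilon,N}S^\varepsilon\,\phi^\sharp .$$
Part 1 therefore gives convergence to $\hat{\mathcal S}(\phi)=\mathcal S(\phi^\sharp)$, with $\mathcal S$ extended linearly to complex test functions. The transform of $\phi^\sharp$ is $(2\pi)^3\omega^{-2}\chi(\omega)\overline{\phi(\bar s,\bar y,-\omega,p)}$. Polarizing (3.4) and inserting this expression gives both covariances in part 2. $\square$

## Appendix A. Proof of Lemma 2.1

### A.1 Sums over separated sets

**Lemma A.1.** *Let $\xi_k$ be countably many real centered random variables with $\sum\|\xi_k\|_\infty<\infty$. Suppose that they depend on the values of $V$ on sets at mutual distance at least $r$, with $\rho=\rho(r)\le1/2$. Put $W=\sum\xi_k$, $w=\sum\mathbb E\xi_k^2$ and $b=\sup\|\xi_k\|_\infty$. Then*
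$$|\mathbb EW^2-w|\le\rho\,(\mathbb EW^2+w),\qquad\text{hence}\quad w/3\le\mathbb EW^2\le3w, \tag{A.1}$$
*and*
$$|\mathbb Ee^{iW}-e^{-w/2}|\le2d,\qquad\text{where } d=\rho w+b\sqrt w+b^2w. \tag{A.2}$$

**Proof.** Let $\nu_k$ be independent fair signs, independent of $V$. We write $\mathbb E$ for expectation with the signs frozen and $\mathbb E_\nu$ for the average over signs. Let $W_\pm$ be the sum of the $\xi_k$ with $\nu_k=\pm1$, and let $\widetilde W=W_+-W_-$. The two sums depend on sets at distance at least $r$, so
$$|\mathbb EW^2-\mathbb E\widetilde W^2|=4|\mathbb EW_+W_-|\le2\rho\,(\mathbb EW_+^2+\mathbb EW_-^2)=\rho\,(\mathbb EW^2+\mathbb E\widetilde W^2).$$
Since $\mathbb E_\nu\mathbb E\widetilde W^2=w$, averaging over the signs gives (A.1).

Let $f(t)=\mathbb Ee^{itW}$ and $0<t\le1$. The correlation bound also holds for complex variables: rotate one of them so that the covariance is real, and apply the bound to real and imaginary parts. As $\mathrm{Var}(e^{itW_\pm})\le t^2\mathbb EW_\pm^2$, we get
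$$\big|f(t)-\mathbb E_\nu\big[\mathbb Ee^{itW_+}\,\mathbb Ee^{itW_-}\big]\big|\le\rho t^2(\mathbb EW^2+w)/4\le\rho wt^2 .$$

Let $(\xi_k^*)$ be an independent copy of the whole family, and put $\zeta_k=(\xi_k-\xi_k^*)/2$. Then $W_++W_-^*=(W+W^*)/2+\sum\nu_k\zeta_k$. Averaging over the signs first gives the key identity
$$\mathbb E_\nu\big[\mathbb Ee^{itW_+}\,\mathbb Ee^{itW_-}\big]=\mathbb E\Big[e^{it(W+W^*)/2}\prod_k\cos(t\zeta_k)\Big].$$

The product of cosines is nearly deterministic. Indeed,
$$4\sum\zeta_k^2-2w=\sum(\xi_k^2-\mathbb E\xi_k^2)+\sum(\xi_k^{*2}-\mathbb E\xi_k^2)-2\sum\xi_k\xi_k^* .$$
By (A.1), each of the three sums on the right has second moment at most $3b^2w$; for the last one, condition on $\xi^*$. Hence $\mathbb E|\sum\zeta_k^2-w/2|\le b\sqrt{3w}$. Since $|\cos x-e^{-x^2/2}|\le x^4/8$ and $|\zeta_k|\le b$,
$$\mathbb E\Big|\prod_k\cos(t\zeta_k)-e^{-t^2w/4}\Big|\le\frac{t^4b^2w}{16}+\frac{t^2b\sqrt{3w}}2 .$$
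Using $\mathbb Ee^{it(W+W^*)/2}=f(t/2)^2$, we conclude that
$$|f(t)-f(t/2)^2e^{-t^2w/4}|\le d\,t^2 .$$

The function $e^{-t^2w/2}$ satisfies this relation with no error. Therefore $\Delta(t)=|f(t)-e^{-t^2w/2}|$ obeys $\Delta(t)\le2\Delta(t/2)+d\,t^2$. The number $M=\sup_{0<t\le1}\Delta(t)/t^2$ is finite because $W$ is centered and square integrable. It satisfies $M\le M/2+d$, so $\Delta(1)\le2d$. $\square$

### A.2 From sums to integrals

Fix $r_0\ge2$ with $\rho(r_0)\le1/2$. Write $\xi(x)=F(x,V(x))-\mathbb EF(x,V(x))$ and $I_0=\int\xi(x)\,dx$.

**Part 1.** Tile the plane by squares of side $r_0$, and divide them into four classes by the parity of their two coordinates. Squares in the same class are at distance at least $r_0$. Applying (A.1) in each class and the Cauchy–Schwarz inequality in each square gives
$$\mathbb EI_0^2\le C_0\|F\|^2,\qquad C_0=12r_0^2. \tag{A.3}$$
This bound also applies to $F$ restricted to any Borel set of $x$.

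For $r\ge r_0$, consider the squares $a+r^2k+[0,r^2-r]^2$, $k\in\mathbb Z^2$. Let $\xi_k$ be the integrals of $\xi$ over them, and let $W_a,w_a$ be the corresponding quantities in Lemma A.1. Denote by $\mathbb E_a$ the uniform average over $a\in[0,r^2]^2$.

A given point lies outside all the squares with probability at most $2/r$. Two points $x,x'$ lie in the same square with probability $\Lambda_r(x-x')$. With (A.3), this gives
$$\mathbb E_a\mathbb E(I_0-W_a)^2\le 2C_0\|F\|^2/r,\qquad \mathbb E_aw_a=\mathrm{Var}_r(F). \tag{A.4}$$
By (A.1) and (A.3),
$$|\mathbb EW_a^2-w_a|\le4\rho(r)C_0\|F\|^2,\qquad |\mathbb EI_0^2-\mathbb EW_a^2|\le2\sqrt{C_0}\,\|F\|\,\|I_0-W_a\|_2 .$$
Consequently
$$\mathbb E_a|\mathbb EI_0^2-w_a|\le\delta(r)\|F\|^2,\qquad \delta(r)=C_0\big(4\rho(r)+3r^{-1/2}\big), \tag{A.5}$$
which proves part 1.

**Part 2.** For each $a$,
$$|\mathbb Ee^{iI_0}-e^{-\mathbb EI_0^2/2}|\le\|I_0-W_a\|_2+|\mathbb Ee^{iW_a}-e^{-w_a/2}|+|w_a-\mathbb EI_0^2|/2 .$$
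Take $F=F_\eta$ and average over $a$. Bound the three terms by (A.4), (A.2) and (A.5), using $w_a\le3C_0\|F_\eta\|^2$ and $b\le2r^4\sup|F_\eta|$. As $\eta\to0$, the upper limit of the left side is at most $C(r^{-1/2}+\rho(r))$. It is therefore zero, since $r$ is arbitrary. Applying this to every real multiple of $F_\eta$ proves part 2.

**Part 3.** Apply part 1 to the real and imaginary parts of
$$R^{-1}\mathbf 1_{[0,R]^2}(x)\,e^{-i\omega p\cdot x}e^{i\omega\tau v}.$$
Their squared norms add up to $1$. The sum of their variances lies in $[0,C_0]$ and does not depend on $r$. The sum of their truncated variances tends to $\mathcal A_r(\omega,p)$ as $R\to\infty$. Hence, uniformly in $(\omega,p)$,
$$|\mathcal A_r-\mathcal A_{r'}|\le\delta(r)+\delta(r'),\qquad -\delta(r)\le\mathcal A_r\le C_0+\delta(r).$$
Each $\mathcal A_r$ is continuous by dominated convergence, and part 3 follows. $\square$
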